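\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title[]{The periastron advance and the deflection of two comparable masses calculated in (enhanced) Newton's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Newton's theory in a curved three-dimensional space reproduces the relativistic motion of two bodies with an arbitrary mass ratio. Earlier results of this kind concern a test body in a static field. We supplement the Laplace equation and the equation of motion by one equation for the Ricci scalar $^3R$, in which the curvatures due to the two bodies add at leading order. Its regular spherical solution is unique and has a closed form. It gives Einstein's periastron advance, radial action and deflection angle to the second post-Newtonian order, for all mass ratios and eccentricities. For test bodies and light it is exact. At the third order we prove that no fixed empty space suffices, except at one finite mass ratio. A fixed space with an effective density $\rho\propto r^{-6}$ suffices at every mass ratio, provided that the reduced mass depends on the energy. Finally, if the geometry may depend on the energy, a unique empty space reproduces any polynomial post-Newtonian Hamiltonian to any order.
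\end{abstract}

\maketitle

\section{Introduction}

The two laws of Newtonian gravity, written in units $G=1=c$,
\begin{eqnarray}
{}^3g^{ik}\,\nabla_i\nabla_k\Phi=4\pi\rho, \label{Poisson}\\
\frac{Dv_i}{dt}=-\nabla_i\Phi, \label{motion}
\end{eqnarray}
need a metric ${}^3g_{ik}$ of space, and this metric does not have to be flat. Its curvature can account for the perihelion advance and the light bending \cite{ALMS,A12}. Abramowicz, Ellis, Hor\'ak and Wielgus \cite{AEHW} added a third law, ${}^3R=2k\rho$. Outside a spherical mass $M$ it gives
\begin{equation}
ds^2=\left(1-\frac{r_0}{\tilde r}\right)^{-1}d\tilde r^2+\tilde r^2d\Omega^2,
\qquad d\Omega^2=d\theta^2+\sin^2\theta\,d\phi^2. \label{old}
\end{equation}
With $r_0=4M$ taken from observation, they obtained the correct light bending and the correct precession of a nearly circular test orbit, to first order in $M/\tilde r$.

For test bodies the restriction to first order can be removed. In the optical geometry \cite{ACL} of a static vacuum spacetime, a suitable potential obeys the Laplace equation exactly, and the orbits are those of (\ref{motion}). See Abramowicz and Klu\'zniak \cite{AK}, and Cook \cite{Cook} for general orbits. The non-relativistic theory of \cite{HHO} also passes the classical tests. A flat-space model \cite{FLS} gives the leading periastron advance of a binary, which depends on the total mass alone. None of these results reaches the terms of the periastron advance that depend on the mass ratio. Those terms begin at the second post-Newtonian (2PN) order.

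In this paper we obtain them. Take two non-spinning point masses $m_1$, $m_2$, and put
\begin{equation}
M=m_1+m_2,\qquad \mu=m_1m_2/M,\qquad \nu=\mu/M\le 1/4 .
\end{equation}
In Newton's theory their relative motion is that of one particle in the potential $\Phi=\Phi_1+\Phi_2$ of both masses placed at the origin. We let this space of relative positions be curved, and we enhance the theory by the equation
\begin{equation}
{}^3R=-6\,\frac{|\nabla\Phi_1|^2+|\nabla\Phi_2|^2}{A^2},\qquad
A=1+2\Phi_1+2\Phi_2+2\Phi_1\Phi_2 . \label{law}
\end{equation}
Its only regular, spherical, asymptotically Euclidean vacuum solution is
\begin{equation}
ds^2=\frac{dr^2}{A^2}+\frac{r^2}{A}\,d\Omega^2,\qquad
A=1-\frac{2M}{r}+\frac{2m_1m_2}{r^2},\qquad \Phi=-\frac{M}{r}. \label{new}
\end{equation}
We prove that Newtonian motion in (\ref{new}) agrees with Einstein's conservative two-body dynamics to 2PN order. We then find what must be changed at 3PN order, and give a construction valid at any order.

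Our rules of comparison are those of the effective-one-body method of Buonanno and Damour \cite{BD}, the closest work on the relativistic side. That method fits two functions of the radius and imposes no field equation on them. At 3PN order it is usually supplemented by a non-geodesic force \cite{DJSeob}, or its metric is made to depend on the energy \cite{DV}. In Newton's vacuum theory only {\it one} function is free, because the geometry determines the potential.

\section{The potential as a radial coordinate}

Consider a spherically symmetric space,
\begin{equation}
ds^2=dr_*^2+\tilde r^2d\Omega^2,
\end{equation}
which is asymptotically Euclidean, i.e.\ $d\tilde r/dr_*\to1$ at infinity. In vacuum, the Gauss theorem gives $\tilde r^2d\Phi_a/dr_*=m_a$ for $a=1,2$. Therefore
\begin{equation}
\Phi_a=-m_au,\qquad u=\int_{r_*}^\infty\frac{dr_*}{\tilde r^2}. \label{u}
\end{equation}
The function $u$ is familiar from Bertrand's problem in curved spaces \cite{BEHR}. We use it as the radial coordinate, and describe the geometry by
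\begin{equation}
y(u)=\frac{1}{\tilde r},\qquad W(u)=y^2,\qquad
ds^2=\frac{du^2}{W^2}+\frac{d\Omega^2}{W}. \label{W}
\end{equation}
A prime will denote $d/du$. Since $d/dr_*=-W\,d/du$, we have $|\nabla u|=W$, $d\tilde r/dr_*=y'$ and $d^2\tilde r/dr_*^2=-y^2y''$. The Ricci scalar is thus
\begin{equation}
{}^3R=-\frac{4}{\tilde r}\frac{d^2\tilde r}{dr_*^2}
+\frac{2}{\tilde r^2}\left[1-\left(\frac{d\tilde r}{dr_*}\right)^2\right]
=2y^2\left(2yy''-y'^2+1\right). \label{Ricci}
\end{equation}
Infinity is at $u=0$, where $y=0$ and $y'=1$. Flat space has $y=u$. The metric (\ref{old}) has $y'^2=1-r_0y$, that is,
\begin{equation}
y=u-\frac{r_0}{4}u^2. \label{oldy}
\end{equation}

\section{Equations of motion}

An orbit in the plane $\theta=\pi/2$ conserves the specific angular momentum and energy,
\begin{equation}
{\cal L}=\tilde r^2\dot\phi,\qquad
\epsilon=\frac12\dot r_*^2+\frac12{\cal L}^2W-Mu .
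\end{equation}
From (\ref{u}) it follows that $du/d\phi=-\dot r_*/{\cal L}$. Hence, with no approximation,
\begin{eqnarray}
\left(\frac{du}{d\phi}\right)^2=a+2bu-W(u),\qquad
a=\frac{2\epsilon}{{\cal L}^2},\qquad b=\frac{M}{{\cal L}^2}, \label{orbit}\\
\frac{d^2u}{d\phi^2}+\frac12W'(u)=b. \label{Binet}
\end{eqnarray}
A bound orbit oscillates between two roots $u_\pm$ of the right-hand side of (\ref{orbit}). Its periastron advances by $2\pi(K-1)$ in one radial period. The number $K$ and the specific radial action $I$ are
\begin{equation}
\fl K=\frac1\pi\int_{u_-}^{u_+}\frac{du}{\sqrt{a+2bu-W}},\qquad
I=\frac{\cal L}{\pi}\int_{u_-}^{u_+}\sqrt{a+2bu-W}\;\frac{du}{W}. \label{KI}
\end{equation}
As usual, $K=-\partial I/\partial{\cal L}$, and the radial period is $2\pi\,\partial I/\partial\epsilon$.

For nearly circular orbits, (\ref{Binet}) gives $b=W'/2$ and $K^{-2}=W''/2=db/du$. These relations can be inverted,
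\begin{equation}
u=\int_0^bK^2\,db,\qquad W=2\int_0^b b\,K^2\,db. \label{inverse}
\end{equation}
Every smooth positive function $K(b)$ with $K(0)=1$ is therefore produced by exactly one geometry, in the region that these orbits cover. The precession of nearly circular orbits {\it measures} the geometry. To {\it test} the theory we need eccentric orbits as well.

\section{The periastron advance for any eccentricity}
\label{sec-advance}

Take $M$ as the unit of length. We assume that the geometry has a convergent expansion near infinity,
\begin{equation}
W=u^2+V,\qquad V=w_1u^3+w_2u^4+w_3u^5+\dots \label{series}
\end{equation}
The post-Newtonian expansion is the expansion in $b$ at fixed $a/b^2$. Thus $b$ and $\epsilon$ are of order one, and $a$ is of order two. The Keplerian eccentricity, $e^2=1+a/b^2$, is not assumed to be small.

We use Sommerfeld's contour method, as in \cite{DS}. Let $Q=a+2bu-u^2$. On the complex circle $|u|=4b$ one has $|Q|\ge8b^2$ for bound orbits, while $V={\cal O}(b^3)$. By Rouch\'e's theorem, for small $b$ the only zeros of $Q-V$ inside the circle are $u_\pm$. We may therefore write $2\pi K$ as an integral around this circle, on which the series
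\begin{equation}
(Q-V)^{-1/2}=\sum_{n\ge0}\frac{(-V)^n}{n!}\,\frac{\partial^n}{\partial a^n}Q^{-1/2}
\end{equation}
converges uniformly. The substitution $u=b+\sqrt{a+b^2}\cos\psi$ gives
\begin{equation}
\langle u^k\rangle\equiv\frac{1}{2\pi}\oint\frac{u^k\,du}{\sqrt Q}
=\sum_{0\le 2l\le k}\frac{k!\;b^{k-2l}}{(k-2l)!\,(l!)^2}\left(\frac{a+b^2}{4}\right)^l. \label{mean}
\end{equation}
To all orders, then,
\begin{equation}
K=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\frac{\partial^n}{\partial a^n}\langle V^n\rangle. \label{Kall}
\end{equation}
The polynomial $D^n_k=\partial_a^n\langle u^k\rangle/n!$ is of order $k-2n$. Those needed to third order are
\begin{eqnarray}
\fl D^1_3=\frac32b,\qquad D^1_4=\frac34(5b^2+a),\qquad D^1_5=\frac54(7b^3+3ab),\nonumber\\
\fl D^2_6=\frac{15}{16}(7b^2+a),\qquad D^2_7=\frac{105}{16}(3b^3+ab),\qquad
D^3_9=\frac{105}{32}(11b^3+3ab),
\end{eqnarray}
and (\ref{Kall}) becomes
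\begin{equation}
\fl K=1-w_1D^1_3+\left(w_1^2D^2_6-w_2D^1_4\right)
-\left(w_1^3D^3_9-2w_1w_2D^2_7+w_3D^1_5\right)+{\cal O}(b^4). \label{K3}
\end{equation}

The integrand of $I$ has, in addition, a double pole at $u=0$, which is crossed when the contour is moved out to the circle. The circle contributes ${\cal L}$ times a power series in $a$ and $b$. This contains only odd powers of ${\cal L}$, so it is fixed by $K=-\partial I/\partial{\cal L}$. Near the pole the integrand is, up to a constant phase,
\begin{equation}
\frac{\sqrt{-2\epsilon}}{u^2}\left[1+\left(\frac{1}{2\epsilon}-w_1\right)u+\dots\right].
\end{equation}
The phase is fixed by the flat-space result $I=(-2\epsilon)^{-1/2}-{\cal L}$, and the pole contributes
\begin{equation}
I_0=\frac{1-2w_1\epsilon}{\sqrt{-2\epsilon}}. \label{I0}
\end{equation}
The two quantities $K$ and $I_0$ determine the whole radial action.

\section{Enhanced Newtonian theory of two bodies}
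\label{sec-law}

For $m_2=0$, equation (\ref{law}) together with the Laplace equation says that the metric $(1+2\Phi)\,{}^3g_{ik}$ has zero Ricci scalar. This is Einstein's static vacuum constraint, written in the optical geometry. For two bodies, (\ref{law}) is a postulate. We now solve it, keeping $M$ explicit in this Section.

Let $S=m_1^2+m_2^2$. By (\ref{u}),
\begin{equation}
\fl A=1-2Mu+2m_1m_2u^2=(1-Mu)^2-Su^2,\qquad A'^2-2AA''=4S. \label{A}
\end{equation}
The first zero of $A$ is simple and lies at $u_H=1/(M+\sqrt S)$. With (\ref{Ricci}) and $|\nabla\Phi_a|=m_ay^2$, equation (\ref{law}) reads
\begin{equation}
{\cal F}[y]\equiv2yy''-y'^2+1=-\frac{3Sy^2}{A^2}. \label{ode}
\end{equation}
One solution is $y_0=u\sqrt A$. Indeed, $uA'-A+1=u^2A''/2$, and so
\begin{equation}
\fl {\cal F}[y_0]=uA'-A+1+u^2\left(A''-\frac{3A'^2}{4A}\right)
=-\frac{3u^2}{4A}\left(A'^2-2AA''\right)=-\frac{3Su^2}{A}.
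\end{equation}
To find the others, note that $\xi=2u/(1-Mu+\sqrt A)$ obeys $y_0\xi'=\xi$. For $h=1+C\xi$, with constant $C$, this implies
\begin{equation}
(y_0h)'=y_0'h+h-1,\qquad (y_0h)''=y_0''h+\frac{(y_0'+1)(h-1)}{y_0}.
\end{equation}
It follows that ${\cal F}[y_0h]=h^2{\cal F}[y_0]$. Hence (\ref{ode}) is solved by
\begin{equation}
y=u\sqrt A\,(1+C\xi)=u-(M-C)u^2+\dots \label{family}
\end{equation}
There are no other asymptotically Euclidean solutions. Differentiating (\ref{ode}) gives the linear equation $y'''+3S(y'/A^2-yA'/A^3)=0$, which is regular at $u=0$. A solution with $y(0)=0$ and $y'(0)=1$ is thus fixed by $y''(0)$, and (\ref{family}) provides every value of $y''(0)$.

Comparison with (\ref{oldy}) shows that $4(M-C)$ plays the role of the constant $r_0$. Here it can be fixed by a regularity condition: we require that $W$ be smooth up to $u=u_H$. For $m_2=0$ this point is the horizon. Put $\bar C=2C/S$. Since $u\xi=2(1-Mu-\sqrt A)/S$, we find
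\begin{equation}
W=({\rm polynomial~in~}u)-2\bar C\left[u+\bar C(1-Mu)\right]A^{3/2}.
\end{equation}
For $C\ne0$ the coefficient of $A^{3/2}$ is a non-zero polynomial, so $W$ is not smooth at $u_H$. Therefore $C=0$, which means $r_0=4M$, and
\begin{equation}
W=u^2\left(1-2Mu+2m_1m_2u^2\right). \label{Wnew}
\end{equation}
With $r=1/u$ this is the metric (\ref{new}). The orbit equation (\ref{Binet}) becomes
\begin{equation}
\frac{d^2u}{d\phi^2}+u=\frac{M}{{\cal L}^2}+3Mu^2-4m_1m_2u^3. \label{Binet2}
\end{equation}
For $m_2=0$ it is the exact Schwarzschild orbit equation, as in \cite{Cook}.

\section{The second post-Newtonian order}
\label{sec-2PN}

We return to $M=1$. In Einstein's theory, let the binary have total energy $M+\mu E$, angular momentum $\mu j$ and radial action $\mu I^{\rm E}(E,j)$. The conservative dynamics is known to 2PN order from \cite{DS} and to 3PN order from \cite{DJSinv,DJSdim}. The quantity $K^{\rm E}=-\partial I^{\rm E}/\partial j$ equals
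\begin{equation}
\fl K^{\rm E}=1+\frac{3}{j^2}
+\left(\frac{105}{4}-\frac{15}{2}\nu\right)\frac{1}{j^4}
+\left(\frac{15}{2}-3\nu\right)\frac{E}{j^2}
+\frac{k_0}{j^6}+\frac{k_1E}{j^4}+\frac{k_2E^2}{j^2}+\dots, \label{KE}
\end{equation}
where
\begin{eqnarray}
k_0=\frac{1155}{4}+\left(\frac{615}{128}\pi^2-\frac{625}{2}\right)\nu+\frac{105}{8}\nu^2,\nonumber\\
k_1=\frac{315}{2}+\left(\frac{123}{64}\pi^2-218\right)\nu+\frac{45}{2}\nu^2,\nonumber\\
k_2=\frac{15}{4}-\frac{15}{4}\nu+3\nu^2. \label{k}
\end{eqnarray}
An equivalent form is given in equations (35) and (36) of \cite{Henry}. To the same order, $I^{\rm E}$ consists of odd powers of $j$ and of the term \cite{BDG}
\begin{equation}
I_0^{\rm E}=\frac{2\gamma^2-1}{\sqrt{1-\gamma^2}},\qquad \gamma=1+E+\frac{\nu}{2}E^2. \label{I0E}
\end{equation}

Coordinates have no invariant meaning in Einstein's theory. Following \cite{BD}, we therefore identify orbits that have the same angular momentum and radial action. We allow the two energies to be related by a function $\epsilon(E)=E+{\cal O}(E^2)$, which is needed even for a test body. We give the Newtonian particle the mass $\zeta\mu$, inertial and gravitational. The standard choice is $\zeta=1$, but in the next Section we allow $\zeta(E)=1+{\cal O}(E)$. Both functions are power series in $E$. The two theories agree when $\zeta I(\epsilon,j/\zeta)=I^{\rm E}(E,j)$, that is, when
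\begin{equation}
K=K^{\rm E},\qquad \zeta I_0=I_0^{\rm E},\qquad {\rm with}\quad
b=\frac{\zeta^2}{j^2},\quad a=\frac{2\epsilon\zeta^2}{j^2}. \label{match}
\end{equation}
Agreement to order $N$ means that these equations hold through relative order $N$, with $E$ and $1/j^2$ both counted as of order one. The relativistic radial period, $2\pi\,\partial I^{\rm E}/\partial E$, is then also recovered. For $\zeta=1$ it is the Newtonian period multiplied by $d\epsilon/dE$.

At first order, (\ref{K3}) and (\ref{KE}) require $w_1=-2$. This is the condition $r_0=4M$ of \cite{AEHW}. With this value,
\begin{eqnarray}
\fl K=1+3b+\frac{105-15w_2}{4}\,b^2+\frac{15-3w_2}{4}\,a\nonumber\\
+\frac{1155-315w_2-35w_3}{4}\,b^3+\frac{315-105w_2-15w_3}{4}\,ab+\dots \label{KN}
\end{eqnarray}
For $\zeta=1$, the expressions (\ref{I0}) and (\ref{I0E}) coincide if
\begin{equation}
\epsilon=\frac12(\gamma^2-1)=E+\frac{1+\nu}{2}E^2+\dots \label{energy}
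\end{equation}
At second order, the terms $1/j^4$ and $E/j^2$ impose two conditions on one unknown,
\begin{equation}
\frac{105-15w_2}{4}=\frac{105}{4}-\frac{15}{2}\nu,\qquad
\frac{15-3w_2}{2}=\frac{15}{2}-3\nu. \label{two}
\end{equation}
Both are satisfied by $w_2=2\nu$, which is the value in (\ref{Wnew}). Thus, {\it Newtonian motion in the empty space (\ref{new}), with $\zeta=1$ and the energy (\ref{energy}), agrees with Einstein's theory to 2PN order for every mass ratio and every eccentricity.}

Conversely, inserting (\ref{series}) in (\ref{Ricci}) gives ${}^3R=(6w_2-\frac32w_1^2)u^4+{\cal O}(u^5)$. Every empty space that is correct at 2PN order must therefore have
\begin{equation}
{}^3R=-\frac{6m_1^2}{\tilde r^4}-\frac{6m_2^2}{\tilde r^4}+{\cal O}(\tilde r^{-5}). \label{add}
\end{equation}
The absence of an $m_1m_2$ term here is the reason for the form of (\ref{law}). The metric (\ref{old}) with $r_0=4M$ has $w_2=1$. This would require $\nu=1/2$, so that metric fails at second order for every binary.

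The compatibility of the two conditions (\ref{two}) can be checked independently. The 2PN effective metric of \cite{BD} is $-\bar A\,dt^2+(D/\bar A)\,d\bar r^2+\bar r^2d\Omega^2$, with $\bar A=1-2x+2\nu x^3$, $D=1-6\nu x^2$ and $x=1/\bar r$. Its optical geometry has $W=x^2\bar A$ and $du=\sqrt D\,dx$. Hence $u=x-\nu x^3+{\cal O}(x^5)$, and
\begin{equation}
\bar A=1-2u+{\cal O}(u^5),\qquad W=u^2-2u^3+2\nu u^4+{\cal O}(u^5).
\end{equation}
The potential $(\bar A-1)/2$ thus obeys the Laplace equation to this order, although that equation was not used in constructing the metric. To our knowledge this property has not been noted before.

\section{The third post-Newtonian order}
\label{sec-3PN}

We keep the geometry {\it fixed}, i.e.\ the same for all orbits of a given binary. We allow $\zeta^2=1+\kappa_1E+\kappa_2E^2+\dots$, and we admit a source in the Poisson equation (\ref{Poisson}),
\begin{equation}
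\Phi=-u+\frac{\beta}{2}u^4,\qquad
\rho=\frac{W^2\Phi''}{4\pi}=\frac{3\beta}{2\pi\tilde r^6}+{\cal O}(\tilde r^{-7}). \label{halo}
\end{equation}
Here $u$ is still the harmonic function defined in (\ref{u}). Empty space is the case $\beta=0$. The new term adds $\beta bu^4$ to $W$ under the square roots in (\ref{KI}). It therefore replaces $w_2$ by $w_2+\beta b$ in (\ref{KN}), and it does not change $I_0$.

The terms $1/j^2$ and $1/j^4$ of $K$ do not involve $\zeta$, $\epsilon$ or $\beta$, so again $w_1=-2$ and $w_2=2\nu$. The term $E/j^2$ then gives $\kappa_1=0$. The condition on $I_0$ gives the first two terms of the expansion (\ref{energy}). The third-order conditions on $K$ are
\begin{eqnarray}
k_0=\frac{1155}{4}-\frac{315}{2}\nu-\frac{35}{4}w_3-\frac{15}{4}\beta,\nonumber\\
k_1=\frac{315}{2}-105\nu-\frac{15}{2}w_3-\frac32\beta,\nonumber\\
k_2=3\kappa_2+\left(\frac{15}{2}-3\nu\right)\frac{1+\nu}{2}.
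\end{eqnarray}
With (\ref{k}), their unique solution is
\begin{equation}
\fl w_3=\frac{51}{4}\nu-\frac{69}{16}\nu^2,\qquad
\beta=\frac{105}{16}\,\nu\,(\nu-\nu_*),\qquad
\kappa_2=-\frac12\,\nu\,(4-3\nu), \label{third}
\end{equation}
where
\begin{equation}
\nu_*=\frac{123\pi^2-1112}{630}\approx0.1618 .
\end{equation}
This value corresponds to $m_1/m_2\approx3.92$. We may take $\zeta^2=1+\kappa_2E^2$. The remaining condition,
\begin{equation}
\zeta\,\frac{1+4\epsilon}{\sqrt{-2\epsilon}}=\frac{2\gamma^2-1}{\sqrt{1-\gamma^2}}, \label{energy3}
\end{equation}
determines $\epsilon(E)$ order by order. It changes (\ref{energy}) only from the term $E^3$ onwards, which does not affect $K$ at third order.

Thus, {\it for every mass ratio, the fixed space $W=u^2-2u^3+2\nu u^4+w_3u^5$, with (\ref{halo}), (\ref{third}) and (\ref{energy3}), agrees with Einstein's theory to 3PN order.} The source is weak, $|\beta|<0.15$. It is only an effective density, and it is negative for $0<\nu<\nu_*$.

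The uniqueness of (\ref{third}) also shows that the result of Section \ref{sec-2PN} is optimal among the geometries (\ref{series}). {\it A fixed empty space can be correct at 3PN order if and only if $\nu=0$ or $\nu=\nu_*$. With $\zeta=1$, only $\nu=0$ remains.}

The last obstruction, $\kappa_2\ne0$, is the one met by Damour, Jaranowski and Sch\"afer \cite{DJSeob}. With a constant effective mass, they had either to add a non-geodesic term or to alter the effective metric already at linear order. Our solution gives a third possibility. In the static spacetime $(1+2\Phi)(-dt^2+ds^2)$, a geodesic with specific energy $\Gamma$ obeys ${}^3g^{ik}p_ip_k=\Gamma^2-1-2\Phi$. This is Newton's energy integral with $2\epsilon=\Gamma^2-1$. The 3PN binary is therefore equivalent to a particle of mass $\zeta\mu$ on a geodesic of one energy-independent spacetime, which agrees with that of \cite{BD} to 2PN order. The idea of an energy-dependent reduced mass comes from Todorov's approach to the two-body problem; see \cite{FT}.

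\section{Higher orders}
\label{sec-all}

Energy-dependent effective metrics were constructed by Damgaard and Vanhove \cite{DV}, who noted that they are not unique. We now let the coefficients $w_n$ depend on $E$, and return to $\rho=0$ and $\zeta=1$. We show that the Laplace equation can then be kept at every order, and that it makes the geometry unique.

Let ${\bf q}$, ${\bf p}$ be reduced canonical variables of the relative motion, with $q=|{\bf q}|$, $x=1/q$ and $p_r={\bf q}\cdot{\bf p}/q$. Consider a Hamiltonian
\begin{equation}
H=H_0+H_1+\dots+H_N,\qquad H_0=\frac12p^2-x. \label{H}
\end{equation}
Here $H_k$ is a homogeneous polynomial of degree $k+1$ in $p^2$, $p_r^2$ and $x$, and $p_r$ occurs only in terms that contain $x$. Einstein's Hamiltonian has this form to 3PN order; see equations (3.2)--(3.6) of \cite{DJSinv}. The logarithmic and non-local tail terms, which begin at 4PN order \cite{DJStail}, are not of this form.

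First we remove $p_r$, which leads to the well-known isotropic form \cite{D18}. Write $H_k$ as a sum of monomials $x^ip_r^{2l}H_0^n$. For $i,l\ge1$ the Poisson bracket is
\begin{equation}
\fl \left\{x^{i-1}p_r^{2l-1}H_0^n,\,H_0\right\}
=x^iH_0^n\left[(2-i-2l)\,p_r^{2l}+(2l-1)(2H_0+x)\,p_r^{2l-2}\right]. \label{bracket}
\end{equation}
Since $2-i-2l\ne0$, a canonical transformation generated by a multiple of $x^{i-1}p_r^{2l-1}H_0^n$ replaces the monomial by others with smaller $l$. The higher-order terms that it creates are again of the allowed type. This is because the generator is odd in $p_r$, and each of the brackets
\begin{equation}
\fl \{x,p_r\}=-x^2,\qquad\{x,p^2\}=-2x^2p_r,\qquad\{p_r,p^2\}=2x(p^2-p_r^2)
\end{equation}
contains $x$. After finitely many steps $p_r$ is absent through order $N$, and we drop the higher orders. These transformations preserve $E$, $j$ and the radial action.

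By the implicit function theorem, the equation $H=E$ now has the analytic solution
\begin{equation}
p^2=P(x,E)=2E+2x+({\rm terms~of~higher~degree}) \label{P}
\end{equation}
near $x=E=0$. Invert this as $x=\sum_{k\ge0}X_k(E)P^k$, where $X_1(0)=1/2$, and define
\begin{equation}
f=\sum_{k\ge1}\frac{2k}{2k-1}\,X_k(E)\,P^{k-1}. \label{f}
\end{equation}
This function is analytic and equals $1$ at $x=E=0$. It obeys $f+2P\,\partial f/\partial P=2\,\partial x/\partial P$, and therefore $\partial(Pf^2)/\partial x=2f$ at fixed $E$. Now put
\begin{equation}
\fl ds^2=\frac{dq^2+q^2d\Omega^2}{f^2},\qquad u=\int_0^xf\,dx,\qquad
\epsilon=\frac12\left(Pf^2\right)_{x=0}. \label{construct}
\end{equation}
Then $W=x^2f^2$ has the form (\ref{series}), and $du/dr_*=-W$. So $\Phi=-u$ solves the Laplace equation. Moreover $Pf^2=2(\epsilon+u)$, which gives
\begin{equation}
\sqrt{2(\epsilon+u)-j^2W}\;dr_*=\sqrt{P-j^2x^2}\;dq. \label{same}
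\end{equation}
The radial Hamilton--Jacobi functions of the two problems coincide. The problems therefore have the same radial action and the same orbits, for either sign of $E$.

To prove uniqueness, write $w_n=\sum_kw_{nk}E^k$ and $\epsilon=E(1+\sum_{k\ge1}\epsilon_kE^k)$. Assign the order $n+k$ to $w_{nk}$ and the order $k$ to $\epsilon_k$. Suppose that all coefficients of order below $s$ are known. By (\ref{Kall}), the unknown part of $K$ at order $s$ is
\begin{equation}
-\sum_{n=1}^{s}w_{n,s-n}\,E^{s-n}D^1_{n+2},\qquad a=\frac{2E}{j^2},\quad b=\frac1{j^2}.
\end{equation}
By (\ref{mean}), the highest power of $1/j$ in $D^1_{n+2}$ is $j^{-2n}$, and its coefficient is positive. The terms $j^{-2s},\dots,j^{-2}$ of $K$ thus fix $w_{s0},\dots,w_{1,s-1}$ in turn. The only unknown left in $I_0$ at relative order $s$ is $\epsilon_s$, with coefficient $-1/2$. This completes the induction.

Thus, {\it every Hamiltonian (\ref{H}) is reproduced to order $N$ by Newtonian motion in an empty, energy-dependent space. The radial action determines this space and the energy $\epsilon(E)$ uniquely to that order.} For Einstein's theory at 3PN order, equations (\ref{K3}), (\ref{I0}) and (\ref{match}) give
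\begin{eqnarray}
\fl w_1=-2+(4-3\nu_*)\,\nu E^2,\qquad w_2=2\nu+3\nu(\nu_*-\nu)E,\nonumber\\
\fl w_3=\left(\frac{124}{7}-\frac{123}{224}\pi^2\right)\nu-\frac32\nu^2,\qquad
\epsilon=\frac12(\gamma^2-1)-4(4-3\nu_*)\,\nu E^4. \label{vacuum3}
\end{eqnarray}

\section{Deflection and light bending}

An unbound orbit in an empty space is deflected by the angle
\begin{equation}
\chi=2\int_0^{u_+}\frac{du}{\sqrt{a+2bu-W}}-\pi. \label{chi}
\end{equation}
After the rescaling $u\to u/j^2$ at fixed $Ej^2>0$, a coefficient $w_{nk}$ or $\epsilon_k$ of order $s$ enters (\ref{chi}) with the factor $j^{-2s}$. Only the coefficients of order at most $N$ therefore affect $\chi$ to order $N$.

The transformations (\ref{bracket}) change ${\bf p}$ by ${\cal O}(1/q)$, so they preserve the asymptotic momenta and the deflection angle. By (\ref{same}) and the uniqueness just proved, two systems of the form (\ref{H}) or (\ref{P}) that have the same radial action to order $N$ also have the same $\chi$ to order $N$.

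The fixed spaces of Sections \ref{sec-2PN} and \ref{sec-3PN} are covered by this argument. Define $x=1/q=u+{\cal O}(u^2)$ by $dx/x=du/\sqrt W$. The metric (\ref{W}) becomes $(x^2/W)(dq^2+q^2d\Omega^2)$, and the momentum obeys $p^2=2\zeta^2(\epsilon-\Phi)\,x^2/W$. This has the form (\ref{P}). Hence {\it the space (\ref{new}) gives Einstein's conservative deflection angle to 2PN order, and both (\ref{third}) and (\ref{vacuum3}) give it to 3PN order.}

The space (\ref{new}) is also correct for distant encounters at any speed. For large $j$ at fixed $\epsilon$, insert the straight line $u=\sqrt a\,\sin\phi$ in the right-hand side of (\ref{Binet2}). With (\ref{energy}), and up to terms ${\cal O}(j^{-2})$, this gives
\begin{equation}
\fl \chi=\frac{1}{\sqrt a}\int_0^\pi\left(b+3a\sin^2\phi\right)\sin\phi\,d\phi
=\frac{2b}{\sqrt a}+4\sqrt a=\frac{2\,(2\gamma^2-1)}{j\sqrt{\gamma^2-1}} .
\end{equation}
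This is Einstein's result to first order in $G$, for all masses and velocities \cite{D16}.

Light moves along geodesics of space, which correspond to $b=0$. Around a single mass, (\ref{Binet2}) then reads $d^2u/d\phi^2+u=3Mu^2$. We recover the known fact \cite{ACL,Cook} that the light bending in this geometry is correct to all orders.

\section{Conclusions}

We showed that the agreement between Einstein's theory and Newton's theory in a curved space extends from test bodies to binaries of any mass ratio. The empty space (\ref{new}), with the potential $-M/r$, gives the periastron advance, the radial action and the deflection angle to 2PN order. No fixed empty space does better, except at $\nu=0$ and $\nu=\nu_*$. The 3PN order is reached in a fixed space by adding a weak source and letting the reduced mass depend on the energy. Any order of a polynomial Hamiltonian is reached in a unique empty space that depends on the energy.

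\vskip0.2truecm\noindent
These results concern gauge-invariant properties of the conservative motion. We have not treated spin, radiation reaction or tails. Equation (\ref{law}) was found by comparison with Einstein's theory, and for two bodies it is established only to 2PN order. Its leading form (\ref{add}) is forced, however. A Newtonian physicist who had measured the curvature around one mass, and who assumed that both $r_0$ and ${}^3R$ add for two masses, would predict the correct mass-ratio dependence of the 2PN periastron advance.

\end{document}
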